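# A short proof of Arrondo's theorem on congruences of lines with projected dual

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arrondo classified the smooth subvarieties of $G(1,n)$, $n\ge4$, of dimension at least $n-1$ whose dual is projected from $G(n-2,n+1)$. We prove his theorem using only textbook results. Neither the classification of varieties with many lines nor that of congruences with a fundamental curve is needed.

&nbsp;

Since Severi's characterization of the Veronese surface [9], varieties of small codimension that are isomorphic projections have been expected to be rare. The same question arises for subvarieties of Grassmannians. Arrondo and Sols [3] answered it for surfaces in $G(1,3)$. Arrondo [1, Theorem 2.3] then treated smooth subvarieties of $G(n-2,n)$ of dimension at least $n-1$, for $n\ge4$. Only three types are projected. Their duals are the family of lines on a quadric threefold and two scrolls over a conic.

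The proof in [1] rests on two other classifications. The first, due to B. Segre [8] and Rogora [7], concerns varieties with many linear spaces. It reduces the problem to congruences whose lines all meet a curve. The second is the list of the smooth congruences of this kind, due to Arrondo, Bertolini and Turrini [2]. They obtain a numerical relation from the top Chern class of the normal bundle, and use Castelnuovo's bound to show that the curve is plane, following Gross [5]. They then bound by three the degree of the cones of lines through its points, and examine each degree separately.

The purpose of this note is to do without both classifications. We keep the starting point of [1], which is the hypersurface swept out before projecting. The part of Segre's theorem that we need can be read off from its second fundamental form, a classical tool for such questions (see [4]). We obtain the numerical relation of [2] by intersecting a correspondence on the curve with its transpose, a computation in which $n$ does not appear. The main saving comes from using the projection before solving this relation. The projection forces Castelnuovo's inequality to hold even if the curve is plane, and then a single estimate leaves only the two scrolls.

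Section 1 fixes notation and recalls the examples. Section 2 contains three lemmas and the theorem (Theorem 2.4).

## 1. Preliminaries and examples

*Notation.* Varieties are complex, projective and integral. We write $\mathbb P(V)$ for the space of one-dimensional subspaces of $V$, and put $\mathbb P^n=\mathbb P(V)$. On the Grassmannian of lines $G=G(1,n)$ there is the universal sequence
$$0\to\mathcal U\to V\otimes\mathcal O_G\to\mathcal S\to0,$$
where $\mathcal U$ has rank two. The lines through a point $p$ form a subvariety $G_p\cong\mathbb P^{n-1}$ of $G$. A *congruence* is a smooth subvariety of $G$ of dimension $n-1$. The *dual* $Y^*$ of $Y\subset G$ is the family of $(n-2)$-planes $\mathbb P(\mathcal S_y^*)\subset\mathbb P(V^*)$, $y\in Y$.

For a smooth curve $C\subset\mathbb P^n$ we put $L=\mathcal O_C(-1)$ and $E=(V\otimes\mathcal O_C)/L$, so that
$$\mathbb P(E)=\{(p,\ell)\in C\times G : p\in\ell\}.$$
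Up to numerical equivalence, divisors on $\mathbb P(E)$ are integer combinations of the Plücker class $\xi$ and the class $F$ of a fibre.

*Remark 1.1.* As in [1], $Y^*$ is a *nontrivial projection*, or is *projected*, from $G(n-2,N)$ if it is the isomorphic image under a linear projection of some $Y'\subset G(n-2,N)$ whose members miss the centre and do not all lie in one hyperplane. Giving such a $Y'$ amounts to giving a vector space $W$ of dimension $N+1$ with
$$V\subset W\subset H^0(Y,\mathcal S_{|Y}).$$
The members of $Y'$ are the spaces $\Lambda_y=\mathbb P(\mathcal S_y^*)\subset\mathbb P(W^*)$. When $N=n+1$, the centre is the point $o$ dual to the hyperplane $\mathbb P^n\subset\mathbb P(W)$. The annihilator $\Lambda_y^\perp\subset\mathbb P(W)$ is then a plane which cuts $\mathbb P^n$ in the line $y$.

**Example 1.2.** Let $Y\subset G(1,4)$ be the congruence of lines on a smooth quadric threefold. Regard this threefold as a hyperplane section of the Klein quadric in $\mathbb P(\bigwedge^2\mathbb C^4)$. Cutting the planes $\mathbb P(v\wedge\mathbb C^4)$ with the hyperplane gives the usual isomorphism $\mathbb P^3\cong Y$. Under it,
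$$\mathcal S_{|Y}\cong{\textstyle\bigwedge^2}(T_{\mathbb P^3}(-1))\cong\Omega_{\mathbb P^3}(2).$$
Hence $h^0(\mathcal S_{|Y})=6=n+2$.

**Example 1.3.** Let $C\cong\mathbb P^1$ be a smooth conic spanning a plane $\Pi\subset\mathbb P^n$. For $p\in C$, let $H_p\ni p$ be a hyperplane whose coefficients are binary forms of degree $k$ in $p$ with no common zero. Suppose that the $\mathbb P^{n-2}$-bundle $\{(p,\ell):p\in\ell\subset H_p\}$ embeds in $G$ by the second projection. We call its image $Y$ a *conic scroll of order $k$*. In $\mathbb P(E)$ it is the zero locus of a map $\mathcal U/L\to\mathcal O_{\mathbb P^1}(k)$, so its class is $\xi+(k-2)F$.

The conic scrolls of orders $1$ and $2$ are constructed in [2, §3]. They are Examples 1.5 and 1.6 of [1], where they are described as follows.

- For $k=1$, there is an $(n-2)$-plane $\Theta$ meeting $\Pi$ in a single point $q\in C$, and $Y$ is the closure of the set of lines joining $C\setminus\{q\}$ to $\Theta\setminus\{q\}$.
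- For $k=2$, the Plücker embedding makes $Y$ a rational normal scroll of degree $2n-2$.

We will recover these descriptions in the proof of the theorem.

If $f:Y\to C$ is the bundle map, the kernel of $f^*E\to\mathcal S_{|Y}$ restricts to $\mathcal O(-1)$ on every fibre, so it has no cohomology. Therefore
$$h^0(\mathcal S_{|Y})=h^0(E)=n+1+h^1(\mathcal O_{\mathbb P^1}(-2))=n+2.$$

## 2. Projection of families of $(n-2)$-planes

We begin with curves. We use Castelnuovo's bound: a smooth curve of degree $d$ and genus $g$ in $\mathbb P^n$ which lies in no plane has $d\ge3$ and $4g\le(d-2)^2$. This is [6, IV.6.4], applied to a general projection to $\mathbb P^3$. The plane case of the next lemma also appears in [1, Proposition 2.1].

**Lemma 2.1.** *Let $C\subset\mathbb P^n$ be a smooth curve of degree $d$ and genus $g$ with $h^0(E)>n+1$. Then $d\ge2$ and $4g\le(d-2)^2$.*

*Proof.* By Castelnuovo's bound we may assume that $C$ is plane. The hypothesis says that $H^1(L)\to V\otimes H^1(\mathcal O_C)$ is not injective. By Serre duality, the multiplication map
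$$V^*\otimes H^0(\mathcal O_C(d-3))\to H^0(\mathcal O_C(d-2))$$
is not surjective. All these sections come from forms on the plane, so $d=2$ and $g=0$. $\square$

The following relation is that of [2, Lemma 4], written in other variables. Here it is proved on $C\times C$.

**Lemma 2.2.** *Let $C\subset\mathbb P^n$ be a smooth curve of degree $d$ and genus $g$. Let $Y$ be a congruence with a surjective morphism $f:Y\to C$ such that $f(\ell)\in\ell$ for all $\ell\in Y$. Write the class of the graph of $f$ in $\mathbb P(E)$ as $e\xi+(m-j)F$, where $j=e(d-1)$. Then*
$$m(m-1)+j(j-1)=2g\,e(e+1).$$

*Proof.* On $C\times C$, let $\Delta$ be the diagonal and $F_i$ the class of a fibre of the projection $\mathrm{pr}_i$. The class $\delta=\Delta-F_1-F_2$ satisfies $\delta\cdot F_i=0$ and $\delta^2=-2g$.

Let $\kappa:C\times C\to G$ send $(p,q)$ to the chord $\overline{pq}$, or to the tangent line if $p=q$. The zero scheme of $p\wedge q$ is the reduced diagonal. So $\kappa$ is a morphism, and $\kappa^*\xi\equiv d(F_1+F_2)-\Delta$.

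Let $T$ be the scheme-theoretic inverse image of the graph of $f$ under $(\mathrm{pr}_1,\kappa):C\times C\to\mathbb P(E)$, and let $T'$ be its transpose. We have $f\kappa=\mathrm{pr}_1$ on $T$ and $f\kappa=\mathrm{pr}_2$ on $T'$, so $T\cap T'\subset\Delta$ as schemes. Since $T\cap\Delta=T'\cap\Delta$, this gives an equality of schemes
$$T\cap T'=T\cap\Delta.\tag{1}$$
In particular $T\ne C\times C$, so $T$ is a divisor, and
$$T\equiv mF_1+jF_2-e\delta.$$

We claim that $T\cdot T'=T\cdot\Delta$. If $\Delta\not\subset T$, both numbers are the length of the finite scheme (1). Otherwise write $T=\Delta+R$ and $T'=\Delta+R'$. Then (1) says that $R\cap R'=\emptyset$. A diagonal point of $R'$ would lie on $R$, so $R'$ misses $T$, and $T\cdot(T'-\Delta)=0$ again.

Written out, the claim is $m^2+j^2-2ge^2=m+j+2ge$, which is the required relation. $\square$

The next lemma takes the place of the results of Segre and Rogora.

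**Lemma 2.3.** *Let $n\ge4$, and let $Y\subset G$ be smooth of dimension $s\ge n-1$, with $Y^*$ projected from $G(n-2,n+1)$. In the notation of Remark 1.1, one of the following holds:*

1. *$n=4$ and $Y$ is the congruence of Example 1.2.*
2. *There are a smooth curve $B$, a surjective morphism $f:Y\to B$ and an algebraic family $(M_b)_{b\in B}$ of $(n-1)$-planes in $\mathbb P(W^*)$, none containing $o$, such that $\Lambda_y\subset M_{f(y)}$ for all $y$.*

*Proof.* Let $X\subset\mathbb P(W^*)=\mathbb P^{n+1}$ be the union of the $\Lambda_y$. It is irreducible, misses $o$ and lies in no hyperplane. Thus $\dim X\le n$ and $X$ is not linear.

The variety $\{(y,x):x\in\Lambda_y\}$ has dimension $s+n-2>n$. So for each $x\in X$, every component of $\{y:x\in\Lambda_y\}$ has positive dimension. The members of such a component sweep out an irreducible cone in $X$, with vertex $x$ and of dimension at least $n-1$. If $\dim X<n$, then $X$ would be a cone with vertex at each of its points, and hence linear. So $X$ is a hypersurface.

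In affine coordinates centred at a smooth point $x$, write the equation of $X$ as a sum of homogeneous terms $\varphi_1+\varphi_2+\cdots$. Let $A_x\subset\mathbb P^{n+1}$ be the cone $\varphi_1=\varphi_2=0$. It contains every line of $X$ through $x$. The restriction of $\varphi_2$ to $\varphi_1=0$ is the second fundamental form. As $X$ is not a hyperplane, this form has constant rank $r\ge1$ on a dense open set $X^0$. There $\dim A_x=n-1$, and the previous paragraph gives:

$(*)$ *If $x\in\Lambda_y\cap X^0$, then $\Lambda_y$ lies in an irreducible component of $A_x$ which is contained in $X$.*

*Suppose that $r\ge3$.* For $x\in X^0$ the cone $A_x$ is irreducible, so $A_x\subset X$. A general section $\Sigma=X\cap\mathbb P^3$ is then an irreducible surface whose two asymptotic lines at a general point are distinct and lie in $\Sigma$.

Such a doubly ruled surface is a quadric, by the following classical argument. Near a general point the lines are the leaves of two transverse foliations, which we may take to be the coordinate foliations of a bidisc. Choose a quadric through three leaves of the first; this imposes at most nine conditions. It meets each leaf of the second in three points, so it contains them all, and hence contains $\Sigma$.

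Thus $X$ is a quadric, of rank $r+2\ge5$. Since it contains $(n-2)$-planes, its rank is $5$ or $6$. These $(n-2)$-planes are its maximal linear subspaces. They form one irreducible three-dimensional family if the rank is $5$, and two if it is $6$. Hence $s=3$, $n=4$, and $Y'$ is a whole family.

Assume that the rank is $5$. Let $\iota$ be the reflection with centre $o$ which fixes the polar hyperplane of $o$ pointwise. It preserves $X$, and therefore $Y'$. The planes $\Lambda_y$ and $\iota\Lambda_y$ have the same projection from $o$, so they coincide. If $\iota$ moved a point $x\in\Lambda_y$, we would get $o\in\langle x,\iota x\rangle\subset\Lambda_y$. So every $\Lambda_y$ lies in the polar hyperplane, a contradiction.

Therefore $X$ is smooth. The planes $\Lambda_y^\perp$ lie on the dual quadric, to which $\mathbb P^4$ is not tangent because $o\notin X$. So the lines of $Y$ lie on a smooth quadric threefold. As $s=3$, they are all of its lines.

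*Suppose that $r\le2$.* For $x\in X^0$ the cone $A_x$ is now a union of at most two $(n-1)$-planes. Consider the closed set of pairs $(y,M)$, where $M$ is an $(n-1)$-plane with $\Lambda_y\subset M\subset X$. By $(*)$ it has an irreducible component $D$ which maps onto $Y$. Let $B_0$ be the image of $D$ in $G(n-1,n+1)$. The members of $B_0$ cover $X$, and at most two of them pass through a point of $X^0$. So $B_0$ is a curve.

View the fibres of $D\to B_0$ as subsets of $Y$. All their components have dimension at least $s-1$. Since $Y$ is smooth, two fibres that meet do so in dimension at least $s-2\ge1$. But two distinct $(n-1)$-planes have at most one $\Lambda_y$ in common. So the fibres are disjoint, and $D\to Y$ is bijective. By Zariski's main theorem it is an isomorphism. The resulting morphism $Y\to B_0$ lifts to the normalization $B$ of $B_0$, and we are in case 2. $\square$

**Theorem 2.4** (Arrondo). *Let $n\ge4$, and let $Y\subset G(1,n)$ be a smooth variety of dimension $s\ge n-1$ whose dual is a nontrivial projection from $G(n-2,n+1)$. Then $s=n-1$, and $Y$ is*

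*a) the congruence of lines on a smooth quadric in $\mathbb P^4$, or*

*b) a conic scroll of order $1$, or*

*c) a conic scroll of order $2$.*

*The last two are as described in Example 1.3. In each of the three cases, $Y^*$ is projected from $G(n-2,n+1)$ and is not projected from $G(n-2,n+2)$.*

*Proof.* The last assertion follows from Remark 1.1, since $h^0(\mathcal S_{|Y})=n+2$ in Examples 1.2 and 1.3. For the rest, we may assume that we are in case 2 of Lemma 2.3.

Since $o\notin M_b$, the line $M_b^\perp\subset\mathbb P(W)$ meets $\mathbb P^n$ in a single point $c(b)$. This defines a morphism $c:B\to\mathbb P^n$ with $f^{-1}(b)\subset G_{c(b)}$. If $s\ge n$, these inclusions are equalities. That is impossible, because any two of the $G_p$ meet. Hence $s=n-1$.

Next, $c$ is an embedding. Otherwise it maps some subscheme $Z\subset B$ of length two to a reduced point $p$. Then $f^{-1}(Z)$ is a subscheme of $G_p\cong\mathbb P^{n-1}$. Being a divisor on the smooth variety $Y$, it has pure dimension $n-2$ and no embedded components. It is therefore a hypersurface in $\mathbb P^{n-1}$, so $h^0(\mathcal O_{f^{-1}(Z)})=1$. But $f$ is flat and surjective, so the two-dimensional space $H^0(\mathcal O_Z)$ injects into $H^0(\mathcal O_{f^{-1}(Z)})$, a contradiction.

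We identify $B$ with $C=c(B)$. Let $K\subset W\otimes\mathcal O_C$ be the rank-two subbundle given by the lines $M_b^\perp$. Then $(W\otimes\mathcal O_C)/K\cong E$. The evaluation map $W\otimes\mathcal O_Y\to\mathcal S_{|Y}$ kills $f^*K$, so the inclusion $W\subset H^0(\mathcal S_{|Y})$ factors through $H^0(E)$. Thus Lemma 2.1 applies to $C$.

Now apply Lemma 2.2. Here $e\ge1$, since $e$ is the degree of the hypersurfaces $f^{-1}(p)\subset G_p$. Also $j=e(d-1)\ge e$. The two lemmas give
$$m(m-1)+j(j-1)=2g\,e(e+1)\le4ge^2\le e^2(d-2)^2=(j-e)^2\le(j-1)^2.$$
Hence $m(m-1)+(j-1)\le0$. Both summands are nonnegative, so $j=1$ and $m\in\{0,1\}$. Thus $d=2$ and $e=1$. In other words, $C$ is a conic and $Y$ is a bundle of hyperplanes in $\mathbb P(E)$, of class $\xi+(m-1)F$. It is therefore a conic scroll of order $m+1\in\{1,2\}$.

It remains to check the descriptions in Example 1.3. We use the divisor $T$ from the proof of Lemma 2.2.

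If $m=0$, the $H_p$ form a pencil, whose base is an $(n-2)$-plane $\Theta$. Also $T\equiv F_2$, so $T=C\times\{q\}$ for some $q\in C$. Hence $H_p\cap\Pi=\kappa(p,q)$ for all $p$. It follows that $\Theta\cap\Pi=\{q\}$ and that $H_p=\langle p,\Theta\rangle$ for $p\ne q$. This is the first description.

If $m=1$, then $Y$ has class $\xi$, so its degree is $\xi^n=\deg(E^*\otimes L^*)=2n-2$. Let $\widehat\Pi\subset V$ be the subspace corresponding to $\Pi$. The lines meeting $C$ span $\mathbb P(\widehat\Pi\wedge V)=\mathbb P^{3n-4}$. A hyperplane of this space containing $Y$ would cut exactly $Y$ on $\mathbb P(E)$. Then $T=T'$ would be the inverse image under $\kappa$ of a pencil of lines in $\Pi$. Such a pencil contains lines not tangent to $C$, which contradicts (1). So $Y$ spans $\mathbb P^{3n-4}$ and has minimal degree there. It is thus a rational normal scroll. $\square$

*Remark.* In the arXiv version of [1], the quadric of rank five in $\mathbb P^5$ is treated as a case in which the planes lie in a one-dimensional family of three-dimensional spaces. That quadric contains no $\mathbb P^3$, so it needs a separate argument. The reflection in Lemma 2.3 supplies one.

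*Remark.* The hypothesis $n\ge4$ enters through the inequality $s-2\ge1$, which is used twice in Lemma 2.3. It cannot be dropped, since further congruences occur for $n=3$ (see [3]).
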